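\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
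\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\EM}{\mathbf{E}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Log canonicity equals dense $F$-purity for almost all polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-pure threshold of the reduction of a polynomial modulo $p$ is conjectured to equal its log canonical threshold for infinitely many $p$. We prove this for $100\%$ of the integer polynomials with any prescribed set of monomials, in any number of variables. Over any number field, the possible exceptions of height at most $B$ lie on a hypersurface whose degree is bounded by a power of $\log B$. We also show that ordinarity passes from the generic fiber of a smooth projective family to almost all of its rational fibers. In particular, $100\%$ of the curves $y^2=x^{2g+1}+\cdots$ and of the complete intersections over $\Q$ have infinitely many primes of ordinary reduction. The proof compares the size of an interpolation determinant with its divisibility at the primes where a Hasse invariant vanishes.
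\end{abstract}

\maketitle

\section*{Introduction}

Let $f\in\Z[x_1,\dots,x_m]$ be non-zero with $f(0)=0$, and let $f_p$ be its reduction modulo a prime $p$. Write $\m^{[q]}=(x_1^q,\dots,x_m^q)$. The singularity of $f_p$ at the origin is measured by the \emph{$F$-pure threshold}
\[ \fpt(f_p)=\sup\big\{\, a/p^e : f_p^a\notin \m^{[p^e]} \,\big\}. \]
That of $f$ is measured by the \emph{log canonical threshold} $\lct(f)$, the supremum of the exponents $c$ for which $|f|^{-2c}$ is integrable near the origin of $\C^m$. For $p\gg0$ one has $\fpt(f_p)\le\lct(f)$, and the difference tends to zero \cite{HY,MTW}. A central conjecture of the subject predicts that
\[ \fpt(f_p)=\lct(f)\quad\text{for infinitely many } p; \]
see \cite[Conjecture 3.6]{MTW} and \cite[\S5]{HW}. Following Hern\'andez \cite{Her}, we say that \emph{log canonicity equals dense $F$-purity} for $f$ when this holds. The same definitions apply over a number field.

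\begin{Example}
Let $f=x_1^m+\cdots+x_m^m+t\,x_1\cdots x_m$ be a smooth member of the Dwork pencil, with $m\geq3$. Then $\lct(f)=1$, and $\fpt(f_p)=1$ exactly when
\[ \sum_{0\le k\le (p-1)/m}(-1)^{mk}\,\frac{(mk)!}{k!^m}\;t^{\,p-1-mk}\not\equiv0 \bmod p . \]
Up to sign, this sum is congruent to a trace of Frobenius of size $O(p^{(m-2)/2})$. If $m\le4$, a trace divisible by $p$ is $p$ times a bounded integer, and Chebotarev's theorem can be applied. This argument breaks down for $m\ge5$.
\end{Example}

Hern\'andez proved the conjecture in two cases that are available in every dimension \cite[Theorems 5.15 and 5.16]{Her}. In the first, the splitting polytope of the monomials of $f$ has a unique maximal point; the relevant coefficient of a power of $f$ is then a monomial in the coefficients of $f$. In the second, the coefficients of $f$ are algebraically independent over $\Q$, so that none of them is an algebraic number. Svoray has recently treated irreducible plane curves \cite{Svo}.

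The general case would follow from the weak ordinarity conjecture of Musta\c t\u a and Srinivas \cite{MS}, which contains Serre's prediction that an abelian variety over a number field has infinitely many ordinary primes. The existence of infinitely many ordinary primes is known for abelian surfaces, K3 surfaces and certain special abelian varieties \cite{Ogus,BZ,Fite}, by arguments with traces as in the example. It is open for abelian threefolds.

In this article we prove these conjectures for almost all members of a family over a number field, with no restriction on the dimension. Over $\Q$ the results read as follows, where $c$ is a constant depending on the family.

\begin{enumerate}
\item Let $\sM$ be any set of $n$ non-constant monomials. Among their linear combinations with integer coefficients in $[-B,B]$, all but $O(B^{n-1}(\log B)^c)$ satisfy $\fpt(f_p)=\lct(f)$ for a set of primes of positive upper density (Theorem \ref{T:poly}).
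\item Log canonicity equals dense $F$-purity for all but $O((\log B)^c)$ members of the Dwork pencil whose parameter has numerator and denominator at most $B$ in absolute value (Corollary \ref{C:examples}).
\item Suppose that the generic fiber of a smooth projective family over an open subset of $\mathbb A^n$ is ordinary at a set of primes of positive density. Then the fiber over a rational point of height at most $B$ is ordinary at infinitely many primes, unless the point lies on a certain hypersurface of degree $O((\log B)^c)$ (Theorem \ref{T:ord}).
\item Let $\delta>0$. Then $100\%$ of the curves $y^2=x^{2g+1}+\cdots$ with integer coefficients, and $100\%$ of the complete intersections of any given multidegree, are ordinary at a set of primes of upper density at least $1-\delta$ (Corollary \ref{C:examples}).
\end{enumerate}

We do not prove the conjectures for every member. Our method bounds the exceptional set without locating it, and it controls upper density only.

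We now describe the proof. In each problem there are polynomials $\Theta_p(u)$ over $\Fp$, of degree $O(p)$ in the parameters $u$, and we must show that $\Theta_p(t)\ne0$ for many $p$. All of the $\Theta_p$ solve one system of differential equations. To a rational point $t$ we attach a power series solution $y_t$ of the dual system, which does not depend on $p$. If $\Theta_p(t)=0$, then two relations hold modulo $p$, to order $p$, along the graph of $y_t$. One is linear in $y_t$ and comes from $\Theta_p$. The other is $u^p=t$.

We interpolate along these graphs by polynomials of degree $N$ in $u$ and of degree $\kappa$ in $t$ and in $y_t$. The linear relation alone lowers the rank of the interpolation matrix only for $p$ up to about $N$. The two relations together lower it for $p$ up to about $N\kappa^{1/n}$. Since the rows have logarithmic height about $N\log B$, all maximal minors vanish once $\kappa^{1/n}$ is large compared to $\log B$. A zero estimate then places the points $t$ on a hypersurface of degree polynomial in $\kappa$.

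The ingredients have a long history. Treating $u$, $u^p$ and a truncated solution of a differential equation as independent variables is Heath-Brown's form of Stepanov's method \cite{HB96}, which Ghosh and Ward applied to hypergeometric series \cite{GW}. Those papers count roots modulo one prime, and give no information about a fixed $t$ as $p$ varies. Using congruences at many primes in a single construction in characteristic zero goes back to Dobrowolski, the Chudnovskys and Bost \cite{Dob,CC,Bost}. The recent preprint \cite{NW} on non-Wieferich primes also plays congruences at many primes against the size of one integer. Our divisibility argument is in the spirit of the determinant method \cite{HB02}, and our zero estimate is Shidlovsky's Wronskian argument at several points, as in \cite{BB}.

\section{Heights and densities}

\begin{Notation}
We fix a number field $K\subseteq\C$ with ring of integers $\OO$. For a place $v$, the absolute value $|\cdot|_v$ extends the usual or the $p$-adic one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. For $t\in K^n$ we set
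\[ \|t\|_v=\max\{1,|t_1|_v,\dots,|t_n|_v\},\qquad h(t)=\sum_v n_v\log\|t\|_v. \]
By Northcott's theorem, only finitely many $t\in K^n$ satisfy $h(t)\le\log B$. For $T\subseteq K^n$, we write $\deg T$ for the least degree of a non-zero polynomial vanishing on $T$. The coordinate sum of a vector $a$ is denoted $|a|$.
\end{Notation}

\begin{Convention}
A \emph{prime} $\p$ will mean an unramified prime of $K$ of degree one, and $\Fp$ is its residue field. The other primes of $K$ have density zero. For a set $\Sigma$ of primes, put $\vartheta(\Sigma,X)=\sum_{\p\in\Sigma,\,p\le X}\log p$. By the prime ideal theorem, the lower and upper densities of $\Sigma$ are the lower and upper limits of $\vartheta(\Sigma,X)/X$, and $\vartheta(\Sigma,X)\le2X$ for large $X$.
\end{Convention}

\begin{Definition}\label{D:sparse}
Suppose that a set of primes $\Sigma_t$ is given for each $t$ in a subset of $K^n$. The collection $\{\Sigma_t\}$ is \emph{sparse} if there are constants $C$ and $c$ such that, for all $B\ge3$ and $0<\delta\le1$,
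\[ \deg\big\{\, t : h(t)\le\log B \text{ and } \Sigma_t \text{ has lower density} >\delta \,\big\}\le C\,(\delta^{-1}\log B)^c. \]
\end{Definition}

A collection remains sparse if we shrink the sets $\Sigma_t$, add finitely many primes to each, or change them arbitrarily for $t$ on a fixed hypersurface.

\begin{Lemma}\label{L:count}
Let $\{\Sigma_t\}$ be sparse, let $\Sigma$ have density $\delta_0$, and fix $0<\delta<\delta_0$. Let $T$ be the set of $t$ with $h(t)\le\log B$ for which $\Sigma\setminus\Sigma_t$ has upper density less than $\delta_0-\delta$. Then $\deg T=O((\log B)^c)$. In particular, $T$ contains $O(B^{n-1}(\log B)^c)$ points of $\Z^n\cap[-B,B]^n$, and $\#T=O((\log B)^c)$ if $n=1$.
\end{Lemma}

\begin{proof}
If $t\in T$, then $\Sigma_t$ has lower density greater than $\delta$. A non-zero polynomial of degree $D$ has at most $D(2B+1)^{n-1}$ zeros in $\Z^n\cap[-B,B]^n$.
\end{proof}

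The next inequality is due to Waldschmidt and Skoda \cite{Wal}.

\begin{Lemma}\label{L:WS}
If a non-zero polynomial $W$ vanishes to order at least $k\ge1$ at every point of a finite set $T\subseteq K^n$, then $\deg T\le n\deg W/k$.
\end{Lemma}

\begin{proof}
Let $I$ be the homogeneous ideal of $T$ in $\mathbb P^n$. The homogenization of $W^n$ lies in the symbolic power $I^{(nk)}$, which is contained in $I^k$ by \cite{ELS}. Hence $I$ contains a non-zero form of degree at most $n\deg W/k$.
\end{proof}

\section{Picard--Fuchs systems}

\subsection{On differential modules}

Let $u=(u_1,\dots,u_n)$, $\KK=K(u)$ and $\partial_j=\partial/\partial u_j$. A \emph{differential module} is a finite-dimensional $\KK$-vector space $V$ with commuting additive operators $\partial_1,\dots,\partial_n$ that satisfy the Leibniz rule. We write $\langle\omega\rangle$ for the submodule generated by $\omega\in V$. For each finite place $v$, a basis of $V$ and the Gauss norm on $\KK$ define a norm $\|\cdot\|_v$ on $V$. Set
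\[ \sigma_v(k)=\max\Big\{1,\ \max_{|I|\le k}\big\|\partial^I\omega/I!\big\|_v\Big\}. \]

\begin{Definition}
A non-zero element $\omega\in V$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(G)] $\sum_{v\nmid\infty}n_v\log\sigma_v(k)=O(k)$.
\item[(I)] For each $\kappa\ge1$, the submodule $\langle\omega^\kappa\rangle$ of $\Sym^\kappa V$ is irreducible over $\C(u)$.
\end{enumerate}
\end{Definition}

A change of basis alters the sum in (G) by a bounded amount. Both conditions therefore depend only on the pair $(\langle\omega\rangle,\omega)$.

\begin{Definition}
Let $\Sigma$ be a set of primes. Non-zero polynomials $\Theta_\p\in\Fp[u]$, for $\p\in\Sigma$, form a \emph{Hasse system} for $\omega$ if the following hold.
\begin{enumerate}
\item There is an integer $\lambda\ge1$ with $\deg\Theta_\p\le\lambda p$ for all $\p\in\Sigma$.
\item If $L\in\OO[u][\partial_1,\dots,\partial_n]$ and $L\omega=0$, then $L\Theta_\p=0$ for $p\gg0$.
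\end{enumerate}
\end{Definition}

\subsection{On Gauss--Manin connections}

Let $\cX\to U$ be a smooth projective morphism, where $U\subseteq\mathbb A^n_K$ is dense and open. The de Rham cohomology groups $H^j$ of its generic fiber are differential modules. The first lemma is classical (see \cite[Chapter V]{And}), and we recall the proof.

\begin{Lemma}\label{L:G}
Condition (G) holds for every element of a tensor product of exterior powers of the modules $H^j$.
\end{Lemma}

\begin{proof}
The operators $\partial^I/I!$ do not increase Gauss norms on $\KK$. By the Leibniz rule, it suffices to treat a basis of $H^j$. Let $E_I$ be the matrix of $\partial^I/I!$ on this basis, and let $E(u,w)=\sum_I E_I(u)w^I$. At any one finite place, $\log\|E_I\|_v\le O(|I|)$. We may therefore discard finitely many places, and assume that the family is smooth and projective over $R=\OO[1/M][u,1/g]$, that its cohomology is free on our basis, and that $v$ is unramified with $\|g\|_v=1$. Then $I!E_I$ has entries in $R$.

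Let $v$ lie over $p$, and lift Frobenius to the $v$-adic completion of $R$ by $u_i\mapsto u_i^p$. Crystalline cohomology provides a horizontal Frobenius map whose matrix $\Phi$ is integral, with $p^d\Phi^{-1}$ integral, where $d$ is the relative dimension \cite[\S1]{BO}. Let $\Phi_s$ be the matrix of its $s$th iterate, and let $q=p^s$. Horizontality means that
\[ E(u,w)=\Phi_s(u)\;E'\big(u^q,(u+w)^q-u^q\big)\;\Phi_s(u+w)^{-1}, \]
where $E'$ is a Galois conjugate of $E$. Modulo $(w)^q$, the entries of $(u+w)^q-u^q$ are divisible by $p$. Since $p^{|I|}/I!$ is $p$-integral, the middle factor is integral modulo $(w)^q$. Hence $\|E_I\|_v\le q^d$ for $|I|<q$.

Now let $|I|\le k$. If $p\le k$, we can choose $k<q\le k^2$, and get $\|E_I\|_v\le k^{2d}$. If $p>k$, then $\|E_I\|_v\le1$. There are $O(k/\log k)$ rational primes $p\le k$, so (G) follows.
\end{proof}

\begin{Lemma}\label{L:I}
Let $V$ be the generic fiber of a vector bundle with integrable connection on $U$. Suppose that over $U(\C)$ this bundle has a flat subbundle $\cV$ underlying a polarizable complex variation of Hodge structure. If the smallest non-zero step of the Hodge filtration of $\cV$ has rank one and is generically spanned by $\omega$, then (I) holds.
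\end{Lemma}

\begin{proof}
The hypothesis passes to $\Sym^\kappa\cV$ and $\omega^\kappa$, so we may take $\kappa=1$. By \cite[Proposition 1.13]{Del}, $\cV$ is a direct sum of variations $\mathcal S_i\otimes M_i$, where $\mathcal S_i$ has irreducible monodromy and $M_i$ is a constant Hodge structure. As the smallest step has rank one, it lies in $\mathcal S_i\otimes\ell$ for a single index $i$ and a line $\ell\subseteq M_i$. All derivatives of $\omega$ lie in this flat subbundle, which remains irreducible on every dense Zariski open set. So every non-zero submodule of $\langle\omega\rangle\otimes\C(u)$ has the same rank as $\mathcal S_i$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{MainTheorem}\label{T:main}
Let $\omega$ be admissible, and let $\{\Theta_\p\}_{\p\in\Sigma}$ be a Hasse system for $\omega$. For $t\in K^n$, put
\[ \Sigma_t=\{\,\p\in\Sigma : t \text{ is $\p$-integral and } \Theta_\p(t)=0\,\}. \]
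Then $\{\Sigma_t\}$ is sparse. If $r=\dim\langle\omega\rangle$, one may take $c=(n+1)(n+r)$ in Definition \ref{D:sparse}.
\end{MainTheorem}

\begin{Remark}
Condition (I) cannot be dropped. Let $\omega=e_1+ue_2$, where $e_1,e_2$ is a horizontal basis of a trivial module over $\Q(u)$. The polynomials $u^p-u$ form a Hasse system for $\omega$, and they vanish at every integer.
\end{Remark}

In this section, $C,C_1,C_2,\dots$ denote positive constants that depend only on $K$, $\omega$ and $\lambda$.

\subsection{Horizontal series}

Choose a basis $\omega_i=\partial^{J_i}\omega$, $1\le i\le r$, of $\langle\omega\rangle$, with $J_1=0$. Write $\partial_j\omega_i=\sum_l(A_j)_{il}\,\omega_l$, and fix $0\ne g\in\OO[u]$ such that each $gA_j$ has entries in $\OO[u]$. Let the row vector $a_I\in\KK^r$ give the coordinates of $\partial^I\omega/I!$. The vectors $\tilde a_I=I!\,g^{|I|}a_I$ satisfy
\[ \tilde a_{I+e_j}=g\,\partial_j\tilde a_I-|I|(\partial_jg)\,\tilde a_I+\tilde a_I\,gA_j . \]
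Hence $\tilde a_I\in\OO[u]^r$ has degree at most $c_0|I|$, for a constant $c_0\ge\deg g$. At an archimedean place, the same recursion bounds the sum of the absolute values of the coefficients of $\tilde a_I$ by $C^{|I|}|I|!$, and thus that of $g^{|I|}a_I$ by $(nC)^{|I|}$.

For $t\in K^n$ with $g(t)\ne0$, define
\[ \yy(u,w)=\sum_Ia_I(u)\,w^I\in\KK[[w]]^r,\qquad y_t(z)=\yy(t+z,-z)\in K[[z]]^r. \]
Thus $y_t$ gives the coordinates of $\sum_I(-z)^I\partial^I\omega/I!$, where $u=t+z$. Differentiating term by term shows that this section is horizontal. Moreover $y_t(0)=(1,0,\dots,0)$.

\begin{Lemma}\label{L:size}
Let $N\ge\kappa\ge1$ be integers, let $k=\lfloor N/\kappa\rfloor$, and let $g(t)\ne0$. There are numbers $\beta_v(t)\ge1$ with
\[ \sum_vn_v\log\beta_v(t)\le C_1N(h(t)+1) \]
such that, for all exponents with $|a|\le N$, $|a'|\le\kappa$ and $|b|=\kappa$, every coefficient of order less than $k$ of $(t+z)^a\,t^{a'}\,y_t(z)^b$ has $v$-adic absolute value at most $\beta_v(t)$.
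\end{Lemma}

\begin{proof}
For finite $v$, let $\rho_v=\|t\|_v^{c_0}/|g(t)|_v\ge1$. The coefficient of $z^J$ in $g(t)/g(t+z)$ is bounded by $\rho_v^{|J|}$. For $|I|\le k$, the coefficients of $(g^{|I|}a_I)(t+z)$ are bounded by $\sigma_v(k)\|t\|_v^{c_0|I|}$. So for $|J|\le k$, the coefficient of $z^J$ in $y_t$ is bounded by $\sigma_v(k)\rho_v^{|J|}$. We may take $\beta_v(t)=\|t\|_v^{2N}\rho_v^k\,\sigma_v(k)^\kappa$.

For archimedean $v$, let $\rho_v=C\|t\|_v^{c_0}/|g(t)|_v$. If $C$ is large, then $\rho_v\ge1$, and on the polydisc $|z_j|\le1/\rho_v$ we have $|g(t+z)|_v\ge|g(t)|_v/2$ and $|a_I(t+z)z^I|_v\le2^{-|I|}$. The entries of $y_t$ are therefore bounded by $2^n$ there. By Cauchy's inequality, we may take $\beta_v(t)=2^{(n+1)N}\|t\|_v^{2N}\rho_v^k$.

Now sum the logarithms, and use (G), the product formula for $g(t)$, and $k\kappa\le N$.
\end{proof}

\subsection{Auxiliary polynomials}

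Let $Y=(Y_1,\dots,Y_r)$. A form $Q\in\KK[Y]$ of degree $\kappa$ is a linear functional on $\Sym^\kappa\langle\omega\rangle$, and the Leibniz rule gives
\[ Q(u,\yy(u,w))=\sum_Iw^I\,\big\langle Q,\ \partial^I(\omega^\kappa)/I!\big\rangle. \]
Let $\fI\subseteq\KK[Y]$ be the homogeneous ideal generated by the forms for which this series is zero. The graded piece $\cA_\kappa=(\KK[Y]/\fI)_\kappa$ is then the dual of $\langle\omega^\kappa\rangle$. By (I), it is an absolutely irreducible differential module. Its dimension $\chi(\kappa)$ is positive and is eventually a polynomial in $\kappa$, so
\begin{equation}\label{e:hilb}
\chi(\kappa)\le(\kappa+1)^{r-1},\qquad \chi(\kappa)-\chi(\kappa-1)\le C\chi(\kappa)/\kappa.
\end{equation}
The substitution $Q\mapsto Q(t+z,y_t(z))$ maps $\cA_\kappa$ to the fraction field of $K[[z]]$. It commutes with derivations, because $y_t$ is horizontal.

For each $\kappa$, choose a set $\cB_\kappa$ of exponents such that the monomials $Y^b$, $b\in\cB_\kappa$, form a basis of $\cA_\kappa$. Since $Y_1^\kappa\notin\fI$, we may and do include $Y_1^\kappa$ in this basis.

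\begin{Notation}\label{N:aux}
Let $s=(s_1,\dots,s_n)$ be new variables. Given $N\ge\kappa$, let $k=\lfloor N/\kappa\rfloor$, and let $\cF$ be the $K$-vector space with basis
\[ u^a\,s^{a'}\,Y^b,\qquad |a|\le N,\quad |a'|\le\kappa,\quad b\in\cB_\kappa. \]
Its dimension is $\nu=\chi(\kappa)\binom{N+n}{n}\binom{\kappa+n}{n}$. For $P\in\cF$ and $g(t)\ne0$, set
\[ P_t(z)=P(t+z,\,t,\,y_t(z)), \]
and let $\phi_{t,I}(P)$ be the coefficient of $z^I$ in $P_t$. We regard $\phi_{t,I}$ as a row vector of length $\nu$.
\end{Notation}

\begin{Lemma}\label{L:zero}
Let $N$ be large in terms of $\kappa$, and let $T\subseteq K^n$ be a finite set on which $g$ has no zero. If the rows $\phi_{t,I}$, for $t\in T$ and $|I|<k$, have rank less than $\nu$, then $\deg T\le C\kappa^{n+r}$.
\end{Lemma}

\begin{proof}
Choose $0\ne P\in\cF$ with $P_t\in(z)^k$ for all $t\in T$. Write $P=\sum_{i=1}^\rho q_i(s)P_i(u,Y)$, where the $q_i$ and the $P_i$ are each linearly independent over $K$. Then $\rho\le(\kappa+1)^n$.

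We claim that $\vec P=(P_1,\dots,P_\rho)$ generates the differential module $\cA_\kappa^{\oplus\rho}$. An endomorphism of $\cA_\kappa$ has constant characteristic polynomial, so by absolute irreducibility it is a scalar in $K$. A proper submodule of the semisimple module $\cA_\kappa^{\oplus\rho}$ is killed by a non-zero homomorphism to $\cA_\kappa$. If it contained $\vec P$, we would obtain a $K$-linear relation among the $P_i$. This proves the claim.

Let $M=\rho\chi(\kappa)\le(\kappa+1)^{n+r-1}$. The span of the derivatives of $\vec P$ of order at most $i$ grows strictly with $i$ until it is the whole module. So we can choose a basis of $M$ derivatives $\partial^I\vec P$, each with $|I|<M$. Let $g_\kappa\in K[u]$ be a common denominator for the connection matrices of $\cA_\kappa$. The coordinates of our vectors $g_\kappa^{|I|}\partial^I\vec P$ form an $M\times M$ matrix $\mathsf M$ over $K[u]$. Its determinant $W$ is non-zero, and $\deg W\le M(N+c_\kappa M)$, where $c_\kappa$ does not depend on $N$.

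Let $t\in T$ satisfy $q_1(t)\ne0$, and consider the column vector $\mathsf v=(q_i(t)\,y_t(z)^b)_{i,b}$. The entries of $\mathsf M(t+z)\,\mathsf v$ are the series $g_\kappa(t+z)^{|I|}\,\partial_z^IP_t$, which lie in $(z)^{k-M}$. By Cramer's rule, so do the entries of $W(t+z)\,\mathsf v$. One entry of $\mathsf v$ is the unit $q_1(t)\,y_{t,1}^\kappa$. Hence $W$ vanishes to order at least $k-M$ at $t$.

The remaining points of $T$ are zeros of $q_1$, which has degree at most $\kappa$. By Lemma \ref{L:WS},
\[ \deg T\le\kappa+\frac{nM(N+c_\kappa M)}{k-M}\le\kappa+2n\kappa M \]
for large $N$.
\end{proof}

\subsection{The rank modulo a prime}

The next lemma is the heart of the proof. It is the only place where we use that the residue field is $\Fp$.

\begin{Lemma}\label{L:rank}
Let $\kappa\ge\lambda+1$, and let $T\subseteq K^n$ be a finite set on which $g$ has no zero. There is a number $p_0$, independent of $N$, such that the following holds for all $\p\in\Sigma$ with $p>\max\{N,p_0\}$. The rows $\phi_{t,I}$, for $t\in T$ and $|I|<k$, are $\p$-integral, and those with $\Theta_\p(t)=0$ have rank at most
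\[ \frac{C_2}{\kappa}\Big(\frac pN\Big)^n\nu \]
modulo $\p$.
\end{Lemma}

\begin{proof}
We enlarge $p_0$ finitely many times. We may assume that each $t\in T$ is $\p$-integral and that $g(t)$ is a $\p$-unit. Since $a_I=\tilde a_I/(I!\,g^{|I|})$, the series $\yy$ and $y_t$ can be reduced modulo $\p$ up to order $p-1$. As $k<p$, the rows are $\p$-integral. Write $\Theta=\Theta_\p$.

\emph{The two relations.} Set
\[ \ell(u,Y)=\sum_{i=1}^r(\partial^{J_i}\Theta)(u)\,Y_i, \]
which has degree at most $\lambda p$ in $u$. The finitely many operators $g\,\partial_j\partial^{J_i}-\sum_l(gA_j)_{il}\,\partial^{J_l}$ annihilate $\omega$, so we may assume that they annihilate $\Theta$. Induction on $|I|$ then gives $\partial^I\Theta/I!=\ell(u,a_I)$ for $|I|<p$. By Taylor's formula,
\begin{equation}\label{e:taylor}
\ell(u,\yy(u,w))=\Theta(u+w)\quad\text{in }\Fp[u,1/g][w]/(w)^p.
\end{equation}
Substituting $u=t+z$ and $w=-z$, and using $t_i^p=t_i$ in $\Fp$, we obtain the relations
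\begin{equation}\label{e:two}
\ell(t+z,y_t(z))=\Theta(t),\qquad (t_i+z_i)^p=t_i\qquad\text{in }\Fp[z]/(z)^p.
\end{equation}

Let $N'=N+\kappa p$, and let $\cG$ be the $\Fp$-span of the monomials $u^aY^b$ with $|a|\le N'$ and $b\in\cB_\kappa$. By the second relation in \eqref{e:two}, the reduction of $\phi_{t,I}$ is the composite of the map $P\mapsto P(u,u^p,Y)\in\cG$, which does not depend on $t$, with the functional
\[ \psi_{t,I}\colon\cG\to\Fp,\qquad Q\mapsto\text{the coefficient of $z^I$ in }Q(t+z,y_t(z)). \]
It remains to find a large subspace of $\cG$ that is killed by every $\psi_{t,I}$ with $\Theta(t)=0$.

\emph{Multiples of $\ell$.} Choose $q\ne0$ and $q_{bb'}$ in $\OO[u]$, depending only on $\kappa$, such that
\[ q\,Y^b\equiv\sum_{b'\in\cB_\kappa}q_{bb'}Y^{b'}\bmod\fI\qquad\text{whenever }|b|=\kappa. \]
We may assume that $q$ is non-zero modulo $\p$ and that $\deg q_{bb'}\le p$. Let $\red$ be the $\Fp[u]$-linear map on forms of degree $\kappa$ that sends $Y^b$ to the sum on the right. Then
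\begin{equation}\label{e:red}
\red(Q)(u,\yy)=q(u)\,Q(u,\yy)\quad\text{in }\Fp[u,1/g][w]/(w)^p.
\end{equation}

Let $N''=N'-(\lambda+1)p\ge0$, and let $\cG'$ be the $\Fp$-span of the monomials $u^aY^b$ with $|a|\le N''$ and $b\in\cB_{\kappa-1}$. For $Q\in\cG'$ we have $\red(\ell Q)\in\cG$. By \eqref{e:red} and \eqref{e:two}, this element is killed by $\psi_{t,I}$ whenever $\Theta(t)=0$.

The map $Q\mapsto\red(\ell Q)$ is injective on $\cG'$. Indeed, if $\red(\ell Q)=0$, then \eqref{e:red} and \eqref{e:taylor} give
\[ q(u)\,\Theta(u+w)\,Q(u,\yy)=0\quad\text{in }\Fp(u)[w]/(w)^p. \]
The first two factors are units in this ring, because $q$ and $\Theta$ are non-zero. So $Q(u,\yy)=0$. The series $\yy^b$, $b\in\cB_{\kappa-1}$, are linearly independent over $\KK$, so some maximal minor of their matrix of coefficients is non-zero. For large $p_0$, this minor involves only coefficients of order less than $p$ and is non-zero modulo $\p$. Hence $Q=0$.

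\emph{The count.} The rank in question is therefore at most
\[ \dim\cG-\dim\cG'=\chi(\kappa)\binom{N'+n}{n}-\chi(\kappa-1)\binom{N''+n}{n}. \]
Since $N'\ge\kappa p$, we have
\[ \binom{N'+n}{n}-\binom{N''+n}{n}\le(N'-N'')\binom{N'+n-1}{n-1}\le\frac{n(\lambda+1)}{\kappa}\binom{N'+n}{n}. \]
Together with \eqref{e:hilb}, this bounds the rank by $C\kappa^{-1}\chi(\kappa)\binom{N'+n}{n}$. Finally, we may assume that $N'+n\le3\kappa p$, while $\nu\ge\chi(\kappa)N^n\kappa^n/n!^2$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{T:main}]
Fix $B$ and $\delta$. Let $T$ be the finite set of $t$ such that $h(t)\le\log B$, $g(t)\ne0$, and $\Sigma_t$ has lower density greater than $\delta$. Put
\[ C_3=2+[K:\Q](2C_1+1),\qquad \xi=\frac{4C_3\log B}{\delta},\qquad \kappa=\lambda+\Big\lceil\frac{4C_2(2\xi)^n}{\delta}\Big\rceil. \]
Let $X$ be large in terms of all the preceding data, and let $N=\lfloor X/\xi\rfloor$. Then $X/N\le2\xi$, $\log\nu\le N$, and $\vartheta(\Sigma_t,X)\ge\delta X$ for every $t\in T$.

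Suppose that the rows $\phi_{t,I}$, for $t\in T$ and $|I|<k$, have rank $\nu$. Choose $\nu$ of them whose determinant $\mathsf D$ is non-zero, and let $\nu_t$ be the number of chosen rows that belong to $t$.

Let $\mathcal P$ be the set of $\p\in\Sigma$ with $N<p\le X$. For $\p\in\mathcal P$, Lemma \ref{L:rank} and the choice of $\kappa$ show that the chosen rows with $\p\in\Sigma_t$ have rank at most $\delta\nu/4$ modulo $\p$. The valuation of the determinant of a $\p$-integral matrix is at least the corank of its reduction. Thus
\[ \ord_\p\mathsf D\ge\sum_{t\,:\,\p\in\Sigma_t}\nu_t-\frac{\delta\nu}4. \]
Multiplying by $\log p$ and summing gives
\[ \sum_{\p\in\mathcal P}\ord_\p(\mathsf D)\log p\ \ge\ \sum_{t\in T}\nu_t\,(\delta X-2N)-\frac{\delta\nu}{4}\cdot2X\ =\ \nu\Big(\frac{\delta X}2-2N\Big). \]
On the other hand, Lemma \ref{L:size} bounds $|\mathsf D|_v$ by $\prod_t\beta_v(t)^{\nu_t}$ at finite places, and by $\nu!$ times this product at archimedean places. By the product formula,
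\[ \sum_{\p\in\mathcal P}\ord_\p(\mathsf D)\log p\ \le\ [K:\Q]\,\nu\,(2C_1N\log B+\log\nu). \]
Comparing the two estimates, we get $\delta X/2\le C_3N\log B\le\delta X/4$, which is absurd.

Hence the rank is less than $\nu$, and Lemma \ref{L:zero} gives $\deg T\le C\kappa^{n+r}$. As $\kappa\le C(\delta^{-1}\log B)^{n+1}$, the theorem follows after adding the hypersurface $g=0$.
\end{proof}

\section{Log canonical singularities and dense $F$-pure type}

Let $\sM=\{x^{a_1},\dots,x^{a_n}\}$ be a set of non-constant monomials in $x_1,\dots,x_m$, and let $f_u=\sum_iu_ix^{a_i}$. We write $f_{t,\p}$ for the reduction of $f_t$ modulo $\p$. Inequalities between vectors are meant coordinatewise.

\subsection{On splitting polytopes}

Let $\EM$ be the matrix with columns $a_1,\dots,a_n$. The \emph{splitting polytope} of \cite{Her} is $\mathbf P=\{s\in\mathbb R^n_{\ge0}:\EM s\le(1,\dots,1)\}$. Put $\gamma=\min\{1,\max_{s\in\mathbf P}|s|\}$. We use three facts, valid for $t\in(K^*)^n$; see \cite[Proposition 5.2, Theorem 5.7 and Lemma 2.5]{Her}.
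\begin{enumerate}
\item[(a)] $\lct(f_t)\le\gamma$.
\item[(b)] $\fpt(f_{t,\p})\le\lct(f_t)$ for $p\gg0$.
\item[(c)] If $(p-1)\gamma\in\Z$ and $f_{t,\p}^{(p-1)\gamma}\notin\m^{[p]}$, then $\fpt(f_{t,\p})\ge\gamma$.
\end{enumerate}

\begin{Notation}
Among the points $s\in\mathbf P$ with $|s|=\gamma$, choose a rational one $\eta$ that minimizes $|\EM s|$. Put $b=\EM\eta$, and let $e$ be a common denominator of the entries of $\eta$. Let $\Sigma$ be the set of primes with $p\equiv1\bmod e$; it has density at least $1/e$. For $\p\in\Sigma$, let $\Theta_\p\in\Fp[u]$ be the coefficient of $x^{(p-1)b}$ in $f_u^{(p-1)\gamma}$.
\end{Notation}

Polynomials of this kind appear in the proof of \cite[Theorem 5.16]{Her}. The degree of $\Theta_\p$ is less than $p$. It is non-zero, because $u^{(p-1)\eta}$ occurs with a multinomial coefficient prime to $p$. Since $b\le(1,\dots,1)$, facts (a)--(c) show that, for $p\gg0$,
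\begin{equation}\label{e:crit}
\Theta_\p(t)\ne0\quad\Longrightarrow\quad\fpt(f_{t,\p})=\lct(f_t)=\gamma.
\end{equation}

Let $\Delta$ be the face of the convex hull of $a_1,\dots,a_n$ that contains $b/\gamma$ in its relative interior. Only the monomials with $a_i\in\Delta$ contribute to $\Theta_\p$.

\begin{Lemma}\label{L:unique}
The only point of $b+\Z^m$ in the relative interior of $\gamma\Delta$ is $b$.
\end{Lemma}

\begin{proof}
Let $b'$ be such a point. If the $j$th coordinate vanishes on $\Delta$, then $b'_j=b_j=0$. Otherwise $b'_j>0$ and $0<b_j\le1$, so $b'_j\ge b_j$. Thus $b'\ge b$. For small $\varepsilon>0$, the point $b-\varepsilon(b'-b)$ lies in $\gamma\Delta$ and is at most $b$. It therefore equals $\EM s$ for some $s\in\mathbf P$ with $|s|=\gamma$. The minimality of $|b|$ forces $b'=b$.
\end{proof}

\subsection{Connections with Picard--Fuchs systems}

\begin{Proposition}\label{P:toric}
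The polynomials $\Theta_\p$ form a Hasse system for an admissible element $\omega$.
\end{Proposition}

\begin{proof}
Let $f_\Delta=\sum_{a_i\in\Delta}u_ix^{a_i}$. Introduce a new variable $x_0$, and define
\[ G=x^{-b}f_\Delta\ \text{ if }\gamma=1,\qquad G=x_0^{\gamma-1}x^{-b}(x_0+f_\Delta)\ \text{ if }\gamma<1. \]
The exponents of $G$ generate a lattice $\Lambda\subseteq\Q^{m+1}$, say of rank $d$. They are all congruent modulo $\Lambda_0=\Lambda\cap\Z^{m+1}$. The Newton polytope $\Delta_G$ of $G$ contains $0$ in its relative interior, so it has dimension $d$. By Lemma \ref{L:unique}, $0$ is the only point of $\Lambda_0$ in this interior. (When $\gamma<1$, the $x_0$-coordinate of such a point lies strictly between $\gamma-1$ and $\gamma$, and so is zero.) The constant term of $G^{p-1}$ is $\binom{p-1}{(p-1)\gamma}\Theta_\p=\pm\Theta_\p$.

If $d=0$, then $G=u_i$ for some $i$, and we take $\omega=1/u_i\in\KK$. Assume that $d\ge1$. Let $\TT=\Spec K[\Lambda]$, with coordinates $\tau_1,\dots,\tau_d$. Choose a smooth projective toric compactification $\overline\TT$ whose fan refines the normal fan of $\Delta_G$. The monomials of $G$ include the vertices of $\Delta_G$, so they generate the associated line bundle. By Bertini's theorem, the divisor $Z\subseteq\overline\TT$ defined by $G$ is smooth for $u$ in a dense open set $U$. Put
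\[ \Omega=\frac1G\,\frac{d\tau_1}{\tau_1}\wedge\cdots\wedge\frac{d\tau_d}{\tau_d}. \]
The space $H^0(K_{\overline\TT}+Z)$ has as a basis the forms $x^a\Omega$, where $a$ runs over the points of $\Lambda$ interior to $\Delta_G$. Let $\omega\in H^{d-1}_{\mathrm{dR}}(Z/\KK)$ be the residue of $\Omega$. It satisfies (G) by Lemma \ref{L:G}.

The kernels of the Gysin maps $H^{d-1}(Z)\to H^{d+1}(\overline\TT)$ form a polarizable variation of Hodge structure $\cV$ on $U$. Since $H^0(K_{\overline\TT})=0$, the residue identifies $H^0(K_{\overline\TT}+Z)$ with $\Fil^{d-1}\cV$, and $\Fil^d\cV=0$. The finite subgroup $\operatorname{Hom}(\Lambda/\Lambda_0,\C^*)$ of $\TT(\C)$ multiplies $G$ by a character, so it acts on $Z$ and on $\cV$. It acts on $x^a\Omega$ and $\Omega$ by the same character only if $a\in\Lambda_0$, that is, only if $a=0$. Hence $\omega$ spans the smallest step of the Hodge filtration of an eigenspace of $\cV$. Lemma \ref{L:I} now gives (I).

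Finally, suppose that $L\omega=0$. The residue sequence
\[ H^d(\overline\TT)\longrightarrow H^d(\overline\TT\setminus Z)\longrightarrow H^{d-1}(Z) \]
is exact and compatible with the connections. So $L[\Omega]$ comes from $H^d(\overline\TT)$. That group restricts to zero on $\TT$, as it is spanned by classes of boundary strata. Thus $L\Omega$ is exact on the affine variety $\TT\setminus Z$ over $\KK$. Clearing denominators, we find
\[ q\cdot L(1/G)=\sum_{j=1}^d\tau_j\frac{\partial}{\partial\tau_j}\big(Q_j/G^l\big) \]
for some $l\ge1$, $0\ne q\in\OO[u]$ and $Q_j\in\OO[u][\Lambda]$. Reduce modulo $\p$, with $p\ge l$, and multiply by $G^p$, which commutes with all derivations. The right side becomes a Laurent polynomial with no constant term, and the left side becomes $q\cdot L(G^{p-1})$. Therefore $q\cdot L\Theta_\p=0$, and $L\Theta_\p=0$ for $p\gg0$.
\end{proof}

\begin{Theorem}\label{T:poly}
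For $t\in(K^*)^n$, let $\Sigma_t$ be the set of $\p\in\Sigma$ at which the equalities $\fpt(f_{t,\p})=\lct(f_t)=\gamma$ do not both hold. Then $\{\Sigma_t\}$ is sparse. Consequently, there is a constant $c$ with the following properties.
\begin{enumerate}
\item For all $t\in K^n$ with $h(t)\le\log B$ outside a hypersurface of degree $O((\log B)^c)$, we have $\fpt(f_{t,\p})=\lct(f_t)$ for a set of primes of upper density at least $1/(2e)$.
\item Log canonicity equals dense $F$-purity for $f_t$ for all but $O(B^{n-1}(\log B)^c)$ vectors $t\in\Z^n\cap[-B,B]^n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Sparseness follows from Proposition \ref{P:toric}, Main Theorem \ref{T:main} and \eqref{e:crit}. Apply Lemma \ref{L:count} with $\delta=1/(2e)$, and add the coordinate hyperplanes to the exceptional set.
\end{proof}

\section{Ordinary reduction}

A smooth projective variety over a perfect field of characteristic $p$ is \emph{ordinary} if the sheaves $d\Omega^{i-1}$ have no cohomology for all $i\ge1$ \cite{BK}. For curves and abelian varieties this is the usual notion. The variety is \emph{weakly ordinary} if the condition holds for $i=1$, that is, if Frobenius is bijective on the cohomology of the structure sheaf.

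\begin{Theorem}\label{T:ord}
Let $\cX\to U$ be a smooth projective morphism, where $U\subseteq\mathbb A^n_K$ is dense and open. Let $\Sigma$ be the set of primes at which the geometric generic fiber of its reduction is ordinary. For $t\in U(K)$, let $\Sigma_t$ be the set of $\p\in\Sigma$ at which $\cX_t$ does not have ordinary reduction. Then $\{\Sigma_t\}$ is sparse. The same holds with ``weakly ordinary'' in place of ``ordinary.''
\end{Theorem}

\begin{proof}
\emph{The Hasse invariant.} Spread out the family over $S=\Spec\OO[1/M][u,1/g]$ so that its Hodge cohomology sheaves are free and the Hodge spectral sequence degenerates. Let $H^j$ denote its relative de Rham cohomology. We use the following results of Katz \cite[\S2.3]{Katz}. Modulo $\p$, the conjugate spectral sequence degenerates, compatibly with base change. It defines an increasing filtration $N_\bullet$ of $H^j$ by flat subbundles. The Cartier isomorphism identifies $N_i/N_{i-1}$ with the Frobenius pullback $\Fr^*(\Fil^i/\Fil^{i+1})$, carrying the connection for which pulled-back sections are horizontal.

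On each geometric fiber there is an exact sequence of complexes
\[ 0\longrightarrow\tau_{\le i-1}\Omega^\bullet\oplus\Omega^{\ge i}\longrightarrow\Omega^\bullet\longrightarrow(d\Omega^{i-1})[1-i]\longrightarrow0. \]
It shows that $d\Omega^{i-1}$ has no cohomology exactly when $\Fil^iH^j\to H^j/N_{i-1}$ is an isomorphism at that point for all $j$.

Let $\rho_{ij}$ be the rank of $\Fil^iH^j$, and let $\omega_{ij}\in\bigwedge^{\rho_{ij}}H^j$ generate $\det\Fil^iH^j$ over $S$. Modulo $\p$, projection gives a horizontal map
\[ \varphi_{ij}\colon\textstyle\bigwedge^{\rho_{ij}}H^j\longrightarrow\det(H^j/N_{i-1})\cong\Fr^*\det\Fil^iH^j. \]
Define $\Theta_{ij}\in\Fp[u,1/g]$ by $\varphi_{ij}(\omega_{ij})=\Theta_{ij}\cdot\Fr^*\omega_{ij}$. Put $\omega=\bigotimes\omega_{ij}$ and $\Theta=\prod\Theta_{ij}$, taken over all $i\ge1$ and $j$ with $\rho_{ij}>0$; in the weakly ordinary case, take only $i=1$. A fiber is (weakly) ordinary exactly where $\Theta$ does not vanish. In particular, $\Theta\ne0$ for $\p\in\Sigma$.

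The element $\omega$ spans the smallest step of the Hodge filtration of $\bigotimes\bigwedge^{\rho_{ij}}H^j$. It is admissible by Lemmas \ref{L:G} and \ref{L:I}. Since the maps $\varphi_{ij}$ and the sections $\Fr^*\omega_{ij}$ are horizontal, $L\omega=0$ implies $L\Theta=0$.

\emph{The degree.} Let $D\subseteq\mathbb P^n_K$ be a component of $g=0$ or the hyperplane at infinity. We claim that $\Theta_{ij}$ has poles of order $O(p)$ along the reduction of $D$.

By semistable reduction \cite{KKMS}, the family acquires a projective semistable model over a finite extension of the local ring of $D$. The logarithmic Hodge cohomology modules of this model are free \cite{Ste,Ill2}. Spread out this situation, enlarging $M$ if necessary. We obtain a smooth $\OO[1/M]$-scheme $S'$ that is quasi-finite over $\mathbb P^n$, a smooth divisor $D'=\{\varpi=0\}$ dominating $D$, and a semistable family over $S'$ that is the pullback of $\cX$ away from $D'$. Its logarithmic Hodge sheaves are free. The logarithmic Hodge spectral sequence then degenerates, because it does so away from $D'$.

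Modulo $\p$, the logarithmic Cartier isomorphism \cite[\S1]{Ill2} identifies the initial terms of the conjugate spectral sequence with the Frobenius pullbacks of these free sheaves. That spectral sequence therefore degenerates as well, and $\varphi_{ij}$ extends across $D'$. After shrinking $S'$, we can write $\omega_{ij}=\varpi^a\omega'_{ij}$, where $\omega'_{ij}$ generates the determinant of the extended bundle $\Fil^iH^j$ and the integer $a$ does not depend on $\p$. Thus $\Theta_{ij}$ pulls back to $\varpi^{a(1-p)}$ times a regular function. For $p\gg0$, each component of the reduction of $D$ is dominated by a component of the reduction of $D'$. The claim follows.

Hence there is an integer $l$, independent of $\p$, such that $\Theta_\p=g^{lp}\Theta$ is a polynomial of degree $O(p)$ for $p\gg0$. As $g^{lp}$ commutes with derivations, the $\Theta_\p$ form a Hasse system for $\omega$. Main Theorem \ref{T:main} completes the proof.
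\end{proof}

\begin{Corollary}\label{C:examples}
Let $K=\Q$ and fix $0<\delta<1$. In each of the following, $c$ is a constant depending on the family.
\begin{enumerate}
\item Let $n=2g+1$. For all but $O(B^{n-1}(\log B)^c)$ vectors $t\in\Z^n\cap[-B,B]^n$, the Jacobian of $y^2=x^n+t_1x^{n-1}+\cdots+t_n$ is ordinary at a set of primes of upper density at least $1-\delta$.
\item The same holds for complete intersections of a fixed multidegree in a fixed projective space, where $n$ is the total number of coefficients of the equations.
\item Let $m\ge3$ and $f_t=x_1^m+\cdots+x_m^m+t\,x_1\cdots x_m$. For all but $O((\log B)^c)$ rational numbers $t$ with $h(t)\le\log B$, we have $\fpt(f_{t,p})=\lct(f_t)=1$ for a set of primes of upper density at least $1-\delta$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{T:ord} and Lemma \ref{L:count}, it suffices to check that $\Sigma$ has density one. The generic hyperelliptic curve is ordinary in every odd characteristic \cite[Theorem 1]{GP}, and the generic complete intersection is ordinary in every characteristic \cite{Ill1}.

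In (3), a smooth member of the pencil is weakly ordinary exactly when the coefficient of $(x_1\cdots x_m)^{p-1}$ in $f_{t,p}^{p-1}$ is non-zero. This coefficient is a monic polynomial in $t$, so the generic member is weakly ordinary. When the coefficient is non-zero, $f_{t,p}^{p-1}\notin\m^{[p]}$. Facts (a)--(c), with $\gamma=1$, then give $\fpt(f_{t,p})=\lct(f_t)=1$ for $t\ne0$ and $p\gg0$.
\end{proof}

\begin{Remark}
Theorem \ref{T:ord} converts any result on generic ordinarity at a positive density of primes into one on rational fibers. For instance, let $d\ge5$ be odd and let $a_1,\dots,a_{d-1}\in\Z$. Zhu has shown that the pencil $y^2=x^d+a_{d-1}x^{d-1}+\cdots+a_1x+t$ is generically ordinary for all $p\equiv1\bmod d$ \cite[Theorem 1.3]{Zhu}. It follows that all but $O((\log B)^c)$ of its rational members with $h(t)\le\log B$ have infinitely many ordinary primes.
\end{Remark}

\end{document}
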